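# A Nearly Sharp Bound on the Muon $g-2$ in Split-Family Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how large the supersymmetric contribution $\delta a_\mu$ to the muon $g-2$ can be in the split-family scenario with a universal gaugino mass and a bino LSP. A renormalization group sum rule limits the Higgsino mass in terms of the light spectrum. This gives a closed-form bound on $\delta a_\mu$ that involves only the gluino mass, a first-generation squark mass and $\tan\beta$. For $\tan\beta\le50$, a heavy Higgsino, and a class of boundary conditions containing the original ones, the gluino and squark masses are below $6.5$ TeV and $4.0$ TeV times $(10^{-9}/\delta a_\mu)^{1/2}$. We also construct a new split-family spectrum whose heavy soft masses do not run at one loop. It reaches about 80–95% of the bound. With 20 TeV stops, a 4.5 TeV gluino and all squarks above 3 TeV, it gives $\delta a_\mu$ up to $1.4\times10^{-9}$.

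## 1 Introduction

In the minimal supersymmetric standard model (MSSM), a 125 GeV Higgs boson requires heavy stops unless their mixing is large. For zero mixing and $\tan\beta=20$, the required mass is about 20 TeV [1]. A visible contribution to the muon $g-2$, in contrast, needs smuons near or below 1 TeV.

Ibe, Yanagida and Yokozaki reconciled the two by making only the third generation heavy [2]. For a universal gaugino mass, they found that the deviation $\delta a_\mu=(26.1\pm8.0)\times10^{-10}$ quoted at the time typically implies a gluino and squarks below 2–3 TeV. This prediction came from scans at two values of the third-generation mass. Later work went in three directions.

- The model was confronted with LHC Run 2 [3]. For a universal gaugino mass only a tiny region survived, with a charged lightest superparticle (LSP), a 3.6 TeV gluino and $\delta a_\mu\simeq1.5\times10^{-9}$. A scan with free Higgs soft masses and $\mu\le5$ TeV found larger $\delta a_\mu$ for light gauginos, before imposing the limits on colored particles [4].
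- Negative Higgs soft masses can generate the family splitting radiatively, together with a large $\mu$. This was shown for a universal gaugino mass with 6 TeV stops [5], and developed for other gaugino spectra [6].
- Numerical upper limits on electroweak superpartner masses were obtained without assuming a mediation scheme [7], notably from vacuum stability [8].

To our knowledge, none of these gives the maximum of $\delta a_\mu$ at given gluino and squark masses when the heavy spectrum is left free. That maximum is more useful than a fit to one value of $\delta a_\mu$, because the Standard Model prediction has moved considerably.

In this paper, we bound this maximum analytically, in Eq. (17), and show that the bound is nearly attained. The bound turns the prediction of Ref. [2] into an inequality that holds for any third-generation mass scale and any $\delta a_\mu$. The spectrum that approaches it has a neutral LSP and a heavier gluino than the surviving point of Ref. [3], with almost the same $\delta a_\mu$.

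Our inequalities follow from the perturbative formulas stated below. All numbers are direct evaluations of those formulas, and no spectrum generator was used.

## 2 Split-Family SUSY and the Maximal Muon $g-2$

### The muon anomalous magnetic moment

The world average [9] and the lattice-based Standard Model prediction [10] now differ by

$$a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10}.\tag{1}$$

Some data-driven evaluations still give a much larger difference, so we keep the SUSY contribution $\delta a_\mu$ as a variable.

We assume real, flavor-diagonal soft terms, $\tan\beta\gg1$, and $A$-terms at most of order the gluino mass. We take $\mu\ge M_1>0$, with both smuons heavier than the bino. For a universal gaugino mass we use

$$M_1:M_2:M_3=0.21:0.38:1,\tag{2}$$

which are the ratios of the physical masses in Table I of Ref. [3].

The $\tan\beta$-enhanced one-loop contribution [11], with the muon Yukawa coupling resummed [12], is

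$$\delta a_\mu=a_0\,\frac{zJ+N_H}{1+zI+\Delta_H},\qquad a_0=0.92\,\frac{m_\mu^2}{3M_1^2},\qquad z=\xi\frac{\mu}{M_1},\qquad \xi=\frac{\alpha_Y\tan\beta}{8\pi}.\tag{3}$$

Here $\alpha_Y=0.0105$, and the factor $0.92$ is the leading QED logarithm [13].

The functions $J$ and $I$ come from the bino–smuon loop. Let $1\le s_1\le s_2$ be the squared smuon mass eigenvalues in units of $M_1^2$. Then $J$ and $I$ are the averages over $s\in[s_1,s_2]$ of

$$j(s)=12\int_0^1\frac{x^2(1-x)}{P_s^2}\,dx,\qquad i(s)=2\int_0^1\frac{x}{P_s}\,dx,\qquad P_s=1+(s-1)x.\tag{4}$$

This form is exact in the smuon mixing angle $\theta$, because $\sin2\theta$ is twice the off-diagonal mass term divided by the difference of the eigenvalues.

The Higgsino loops give

$$N_H=3\xi\frac{M_1}{\mu}\left[\frac{2\alpha_2M_1}{\alpha_YM_2}\left(f_C-\tfrac12f_N\right)+f_N'-2f_N''\right],$$

$$\Delta_H=-\xi\mu\left[\frac{3\alpha_2}{\alpha_Y}M_2I_0(M_2,\mu,m_L)-M_1I_0(M_1,\mu,m_L)+2M_1I_0(M_1,\mu,m_E)\right].$$

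The loop functions $f_{C,N}$ lie in $[0,1]$ [11], and primes denote different arguments. Also $I_0(a,b,c)=\int_0^\infty t\,dt/[(t+a^2)(t+b^2)(t+c^2)]$. Setting $c=0$ gives $ab\,I_0\le\phi(a/b)$, where $\phi(r)=2r\ln r/(r^2-1)\le1$. With $\alpha_2=1/31.1$, we find

$$N_H\le\eta\equiv13.2\,\xi\frac{M_1}{\mu},\qquad-\Delta_H\le\epsilon\equiv\xi\left[9.2\,\phi(M_2/\mu)+2\,\phi(M_1/\mu)\right].\tag{5}$$

Both vanish for a heavy Higgsino, and $\eta+\epsilon<1$ for all $\mu\ge M_1$ if $\tan\beta\le90$.

As a check, we evaluate Eq. (3) without the Higgsino terms on the two spectra in Table 1 of Ref. [2] and the one in Table I of Ref. [3]. We obtain $10^9\delta a_\mu=2.0,\ 1.8,\ 1.47$. The published values are $2.0,\ 1.9,\ 1.48$.

We need two properties of the bino loop. First,

$$i-j=2\int_0^1\frac{(x-6x^2+6x^3)+(s-1)x^2}{P_s^2}\,dx .$$

The cubic is the derivative of $\frac12x^2(1-x)(1-3x)$, which vanishes at both ends. Integrating by parts,

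$$i-j=2(s-1)\int_0^1\frac{x^2\left[P_s+(1-x)(1-3x)\right]}{P_s^3}\,dx\ \ge0\qquad(s\ge1),\tag{6}$$

because $P_s\ge1$ and $(1-x)(1-3x)\ge-1/3$. Hence $J\le I$.

Second, the average of $P_s^{-2}$ is $(P_{s_1}P_{s_2})^{-1}\le P_{s_2}^{-1}$. The function $x/P_{s_2}$ is concave in $x$, so Jensen's inequality with the weight $6x(1-x)$ gives

$$J\le2\int_0^16x(1-x)\frac{x}{P_{s_2}}\,dx\le\frac{2}{1+s_2}.\tag{7}$$

From Eqs. (3), (5) and (6),

$$\delta a_\mu\le a_0\,\frac{zJ+\eta}{1+zJ-\epsilon}<a_0,\tag{8}$$

and the middle expression increases with $zJ$. Thus, however large $\mu$ is,

$$M_3<M_c\equiv8.8\ {\rm TeV}\left(\frac{10^{-9}}{\delta a_\mu}\right)^{1/2}.\tag{9}$$

The value $m_\mu^2/3M_1^2$ is known from models in which the muon mass is purely radiative and the superpartners are degenerate [14]. Equation (8) shows that it is an upper limit for a bino LSP. The family splitting lowers this limit and extends it to the squarks.

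### Split-family SUSY

At $M_{\rm GUT}$, the first two generations have a common soft mass squared $m_0^2$ of either sign. The five third-generation soft masses and the two Higgs soft masses are independent. The heavy fields decouple at $M_*\sim20$ TeV, and electroweak symmetry breaking requires $\mu^2\simeq-m_{H_u}^2(M_*)$.

We keep the one-loop terms and the two-loop terms proportional to heavy masses. With $t$ the logarithm of the renormalization scale, the light sfermions obey [15]

$$16\pi^2\frac{dm_i^2}{dt}=\frac65Y_ig_1^2S+\sum_aC_a(i)\left[-8g_a^2M_a^2+\frac{g_a^4}{4\pi^2}\Sigma_a\right].\tag{10}$$

Here $C_a$ are the quadratic Casimirs, with $C_1=3Y^2/5$, and $S$ is ${\rm Tr}(Ym^2)$ plus its two-loop correction. The traces are

$$\begin{aligned}
\Sigma_3&=2m_{Q_3}^2+m_{U_3}^2+m_{D_3}^2,\qquad
\Sigma_2=m_{H_u}^2+m_{H_d}^2+3m_{Q_3}^2+m_{L_3}^2,\\
\Sigma_1&=\tfrac15\left(3m_{H_u}^2+3m_{H_d}^2+m_{Q_3}^2+3m_{L_3}^2+8m_{U_3}^2+2m_{D_3}^2+6m_{E_3}^2\right).
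\end{aligned}$$

These terms are known to drive light scalars tachyonic [16].

Integrating with one-loop gauge running, $b_a=(33/5,1,-3)$, gives

$$m_i^2=m_0^2+Y_i\,d+\sum_aC_a(i)F_a,\qquad F_a=G_aM_a^2-K_a\bar\Sigma_a,\tag{11}$$

$$G_a=\frac2{b_a}\left(\frac{\alpha_G^2}{\alpha_a^2(M_a)}-1\right),\qquad K_a=\frac{\alpha_G-\alpha_a(M_*)}{2\pi b_a}.$$

The constant $d$ is the integrated hypercharge term. The bar denotes the average between $M_*$ and $M_{\rm GUT}$ with the positive weight $g_a^4\,dt$.

We use $\alpha_G^{-1}=26.8$, $\ln(M_{\rm GUT}/M_*)=27$, $\alpha_a^{-1}(M_*)=(55.2,31.1,13.9)$ and $\alpha_a^{-1}(M_a)=(57.4,31.1,12.9)$. Then

$$G_a=(1.087,\ 0.693,\ 0.512),\qquad K_a=(0.46,\ 0.82,\ 1.84)\times10^{-3}.$$

We estimate that thresholds and higher orders change these coefficients by about 10%.

Equation (11) gives $m_Q^2-m_L^2=\frac23d+\frac43F_3-\frac2{15}F_1$ and $m_U^2-m_D^2=-d+\frac15F_1$. We define

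$$m_{\tilde q}^2\equiv m_Q^2+\tfrac23\left(m_U^2-m_D^2\right),\tag{12}$$

which is the common squark mass when the light squarks are degenerate. We assume that it is non-negative. The unknowns $m_0^2$, $d$, $F_1$ and $F_2$ all cancel in $m_{\tilde q}^2-m_L^2$, leaving

$$k\,\bar\Sigma_3=c\,M_3^2+m_L^2-m_{\tilde q}^2,\qquad c=0.683,\quad k=2.45\times10^{-3}.\tag{13}$$

One-loop sum rules of this type go back to Ref. [17]. Here the sum rule measures the heavy third generation through the light spectrum.

In deriving the bound we identify the left-handed selectron and smuon masses. The muon Yukawa coupling shifts the squared smuon mass by at most about $3\times10^{-4}|m_{H_d}^2|$ for $\tan\beta\le50$. For $m_{H_d}^2<0$ the shift is upward, so neglecting it is conservative.

### Case A: Higgs soft masses at or above their critical values

Define

$$X_t=m_{Q_3}^2+m_{U_3}^2+m_{H_u}^2,\quad X_b=m_{Q_3}^2+m_{D_3}^2+m_{H_d}^2,\quad X_\tau=m_{L_3}^2+m_{E_3}^2+m_{H_d}^2 .$$

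We first consider all spectra with $X_t,X_b\ge0$ between $M_*$ and $M_{\rm GUT}$. In the running of the heavy masses we neglect terms of order $M_3^2$. With $w_f=y_f^2/8\pi^2$,

$$\frac{d\Sigma_3}{dt}=4(w_tX_t+w_bX_b)\ge0,$$

so $\bar\Sigma_3\ge\Sigma_3(M_*)$. At $M_*$ we have $m_{Q_3}^2+m_{U_3}^2=X_t+\mu^2\ge\mu^2$, and the squark masses squared are positive. Therefore

$$\bar\Sigma_3\ge\kappa\mu^2,\qquad\kappa=\begin{cases}2&\text{if }m_{D_3}\ge m_{U_3}\text{ at }M_*,\\1&\text{in general.}\end{cases}\tag{14}$$

The values of the Yukawa couplings have dropped out.

Let $u=(cM_3^2-m_{\tilde q}^2)/M_1^2$. The larger eigenvalue of the smuon mass matrix is at least $m_L^2$, so Eqs. (13) and (14) give $\mu^2/M_1^2\le(u+s_2)/\kappa k$. Together with Eq. (7),

$$zJ\le z_0\,\frac{2\sqrt{u+s_2}}{1+s_2},\qquad z_0=\frac{\xi}{\sqrt{\kappa k}}=\frac{0.42}{\sqrt\kappa}\,\frac{\tan\beta}{50}.\tag{15}$$

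For $u\ge0$, we use $u+s_2\le(1+u)s_2$ and $2\sqrt{s_2}\le1+s_2$. For $u<0$, we write $1+s_2=(u+s_2)+(1-u)\ge2\sqrt{(u+s_2)(1-u)}$. In both cases the smuon masses disappear:

$$zJ\le\bar z\equiv\begin{cases}z_0\sqrt{1+u}&(u\ge0),\\ z_0/\sqrt{1-u}&(u<0).\end{cases}\tag{16}$$

Inserting this in Eq. (8) gives our main result,

$$\boxed{\ \delta a_\mu\le7.8\times10^{-8}\left(\frac{1\,{\rm TeV}}{M_3}\right)^2\frac{\bar z+\eta}{1+\bar z-\epsilon}\ }\tag{17}$$

For a heavy Higgsino, $\eta$ and $\epsilon$ can be dropped. The right-hand side then depends only on $M_3$, $m_{\tilde q}$ and $\tan\beta/\sqrt\kappa$.

The boundary conditions of Refs. [2, 3] belong to this class, with $\kappa=2$. More generally, take a universal third-generation mass $m_3$ and any $m_{H_u}^2=m_{H_d}^2>-2m_3^2$ at $M_{\rm GUT}$. All three $X_f$ start from the same $X_0>0$ and obey

$$\dot X_t=6w_tX_t+w_bX_b,\quad\dot X_b=6w_bX_b+w_tX_t+w_\tau X_\tau,\quad\dot X_\tau=4w_\tau X_\tau+3w_bX_b .$$

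While they are positive they decrease toward the infrared, so each is at most $X_0$. With $W_f=\int w_f\,dt$, it follows that

$$\frac{X_t}{X_0}\ge e^{-6W_t}-W_b,\qquad\frac{X_b}{X_0}\ge e^{-6W_b}-W_t-W_\tau,\qquad\frac{X_\tau}{X_0}\ge e^{-4W_\tau}-3W_b .$$

For $\tan\beta\le50$ and $\mu>0$, the couplings at $M_*$ satisfy $y_t^2\le0.56$, $y_b^2\le0.36$ and $y_\tau^2\le0.27$. The first two fall toward the ultraviolet. The third obeys $dy_\tau^2/dt\le y_\tau^4/2\pi^2$ and stays below $0.43$. Thus $(W_t,W_b,W_\tau)\le(0.192,0.124,0.148)$. All three lower bounds exceed $0.1$, so no $X_f$ reaches zero.

For the same boundary conditions, the one-loop equations give

$$m_{D_3}^2-m_{U_3}^2=\tfrac23\left(m_A^2+\int w_\tau X_\tau\,dt\right)>0,$$

where $m_A^2\simeq m_{H_d}^2-m_{H_u}^2$. This establishes $\kappa=2$.

We now turn Eq. (17) into mass limits for $\tan\beta\le50$ and a heavy Higgsino. With $f=M_3^2/M_c^2$, it reads $\bar z\ge f/(1-f)$. Since $u\le15.5$, we have $\bar z\le1.21$ for $\kappa=2$ and $\bar z\le1.71$ for $\kappa=1$. This limits the gluino mass.

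For the squarks, $m_{\tilde q}^2/M_c^2=f(c-0.044u)$. If $u\ge0$, this gives

$$\frac{m_{\tilde q}^2}{M_c^2}\le f\left[0.727-\frac{0.044}{z_0^2}\frac{f^2}{(1-f)^2}\right].\tag{18}$$

The maximum is $0.206$ at $f\simeq0.37$ for $\kappa=2$, and $0.253$ at $f\simeq0.44$ for $\kappa=1$. If $u<0$, the right-hand side is replaced by $0.639f+0.044z_0^2(1-f)^2/f$, with $f\le z_0/(1+z_0)$. This function is convex. It lies below the above maxima both at that endpoint and at $f=0.04$, so the same limits hold whenever $M_3\ge0.2M_c$.

| | any scalar masses | $\kappa=1$ | $\kappa=2$ |
|---|---|---|---|
| general $\delta a_\mu$ | $M_c$ / – | $0.80M_c$ / $0.50M_c$ | $0.74M_c$ / $0.45M_c$ |
| $\delta a_\mu=26.1\times10^{-10}$ | 5.5 / – | 4.3 / 2.7 | 4.0 / 2.5 |
| $\delta a_\mu=10\times10^{-10}$ | 8.8 / – | 7.0 / 4.4 | 6.5 / 4.0 |

*Table 1: Upper limits on $M_3$ / $m_{\tilde q}$, in TeV in the last two rows. The last two columns assume $\tan\beta\le50$ and a heavy Higgsino.*

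The gluino limits change little for a light Higgsino. For $\mu\ge10M_1$, Eq. (5) gives $\eta\le0.028$ and $\epsilon\le0.143$, which raise them by less than 5%. For $M_1\le\mu\le10M_1$, Eq. (8) with $J\le1$ gives $f\le0.38$, which is a stronger limit.

### Case B: Critical Higgs soft masses

The derivation shows how to approach the bound. The combinations $X_t$ and $X_b$ should vanish, and both smuons should lie near the bino. We therefore take

$$m_{Q_3}^2=m_{L_3}^2=m_{3L}^2,\qquad m_{U_3}^2=m_{D_3}^2=m_{E_3}^2=m_{3R}^2,\qquad m_{H_u}^2=m_{H_d}^2=-(m_{3L}^2+m_{3R}^2).\tag{19}$$

Then $X_t=X_b=X_\tau={\rm Tr}(Ym^2)=0$. The heavy masses do not run at one loop, whatever the Yukawa couplings are. This uses the known invariance of soft masses proportional to the charges of a $U(1)$ symmetry of the Yukawa interactions [18]. Unlike in Refs. [5, 6], the third generation is already heavy at $M_{\rm GUT}$.

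The light spectrum follows in closed form from Eq. (11), with

$$\mu^2=m_{3L}^2+m_{3R}^2,\quad\Sigma_3=2\mu^2,\quad\Sigma_2=2(m_{3L}^2-m_{3R}^2),\quad\Sigma_1=\tfrac25(5m_{3R}^2-m_{3L}^2).\tag{20}$$

Equation (14) is saturated with $\kappa=2$.

The conditions $X_f=0$ leave two more parameters free. They are $m_A^2=m_{U_3}^2-m_{D_3}^2$ and ${\rm Tr}(Ym^2)=2(m_{Q_3}^2-m_{L_3}^2)-3m_A^2$. Deforming Eq. (19) by a few per cent of $\mu^2$ therefore gives $m_A$ of several TeV and, independently, the desired $d$. We neglect these deformations in Eq. (20). In particular, a tachyonic pseudoscalar no longer restricts $\tan\beta$, as it did in Ref. [3].

We set $m_0=0$ and choose $d=\frac12F_2-\frac3{10}F_1$. The selectrons are then degenerate:

$$m_{\tilde e}^2=\tfrac12F_2+\tfrac3{10}F_1=1.46M_1^2-1.1\times10^{-4}\mu^2-6.5\times10^{-4}(m_{3L}^2-m_{3R}^2).\tag{21}$$

At fixed $\mu$, the left–right asymmetry lowers the sleptons and leaves $\Sigma_3$ unchanged. It brings them down to the bino mass without the negative $m_0^2$ of the sample point in Table 2 of Ref. [5].

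For the smuons we keep the muon Yukawa coupling, $y_\mu=m_\mu\tan\beta/[v(1+zI)]$ with $v=174$ GeV, to leading logarithm. With $T=y_\mu\mu$, the mass matrix is

$${\cal M}_{\tilde\mu}^2=\begin{pmatrix}m_{\tilde e}^2+0.34\,T^2&-vT\\-vT&m_{\tilde e}^2+0.68\,T^2\end{pmatrix},\tag{22}$$

where $0.34=27/8\pi^2$.

As an example, take $M_3=4.5$ TeV, $m_{3R}=15$ TeV and $m_{3L}^2=3m_{3R}^2$. Then $\mu=30$ TeV, $F_a=(0.888,1.288,7.06)\ {\rm TeV}^2$ and $d=0.378\ {\rm TeV}^2$. Table 2 shows the spectrum. Each column can be checked by inserting the listed $zI$ in Eq. (22) and recomputing $I$.

| $M_1$ | $M_2$ | $M_3$ | $m_{\tilde e}$ | $m_Q,\ m_U,\ m_D$ | $m_{\tilde q}$ | $\sqrt{m_{3L}m_{3R}}$ |
|---|---|---|---|---|---|---|
| 0.945 | 1.71 | 4.5 | 0.954 | 3.23, 3.06, 3.10 | 3.21 | 19.7 |

| $\tan\beta$ | 10 | 50 | 65 |
|---|---|---|---|
| smuon masses | 0.946, 0.976 | 0.98, 1.09 | 1.00, 1.14 |
| $zJ$ | 0.127 | 0.53 | 0.64 |
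| $zI$ | 0.130 | 0.58 | 0.73 |
| $10^{10}\,\delta a_\mu$ | 4.3 | 12.8 | 14.1 |
| $10^{10}\times$ bound (17), $\kappa=2$ | 4.5 | 15.3 | 17.7 |

*Table 2: A sample spectrum for Case B, with masses in TeV. The Higgsino terms are omitted in the last two rows. They can raise these entries by at most 8%.*

The three columns reach 96%, 84% and 79% of the bound. At $\tan\beta=50$, the squark mass is also within about 10% of its limit, $0.45M_c=3.5$ TeV.

For comparison, the sample spectra of Refs. [2, 3] have $\mu\le9.8$ TeV and $\tan\beta\le50$. With those values, a bino LSP and a 4.5 TeV gluino, the bino loop gives at most $6.8\times10^{-10}$ by Eq. (8). Case B gives about twice as much.

The stop mass is in the range required by the Higgs boson mass. We choose the $A$-terms to vanish at $M_*$. For zero mixing, $\tan\beta=20$ and $m_t=173.3$ GeV, Ref. [1] finds $m_h=125$ GeV for degenerate superpartners at about 20 TeV. The large $\mu$ adds a sbottom–stau correction to the coefficient of $|H|^4$,

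$$\delta\lambda_H\simeq-\frac{\rho^2}{64\pi^2}\left(y_b^4+\tfrac13y_\tau^4\right),\qquad\rho\equiv\frac{\mu^2}{m_{3L}m_{3R}}=2.31 .$$

At $\tan\beta=65$ we have $y_\tau\simeq0.67$ and, including the gluino threshold, $y_b\simeq0.6$. These remain perturbative up to $M_{\rm GUT}$ and lower $m_h$ by less than 1 GeV. We therefore estimate $m_h=125\pm2$ GeV, an uncertainty comparable to that of Ref. [3]. We have not recomputed $m_h$ for this spectrum.

A large $\mu$ also produces charge- and color-breaking minima, so we bound the tree-level bounce action $B$ from below. (See Ref. [19] for related bounds.) Neglect the weak scale, and write $H=(H_u,H_d)$, $\psi=(Q_3,L_3)$ and $\bar\psi=(U_3,D_3,E_3)$.

Let $\omega$ be the Yukawa part of the two Higgs $F$-terms. The Cauchy–Schwarz inequality gives $|\omega|\le y|\psi||\bar\psi|$, where $y$ is the largest Yukawa coupling. We drop the $D$-terms, the other $F$-terms and the net Higgs mass terms, all of which are non-negative. With $p=2|\omega|/y\le2|\psi||\bar\psi|$,

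$$V\ge\frac{y^2p^2}{4}-y\mu|H|p+m_{3L}m_{3R}\,p\ \ge-\frac{y^2}{4}\left(\rho|H|^2p-p^2\right)\ge-\frac\lambda4\Phi^4,\qquad\lambda=\frac{y^2\rho^2}{16(1+\rho)}.$$

Here $\Phi^2=2(|H|^2+|\psi|^2+|\bar\psi|^2)\ge2(|H|^2+p)$. The second step completes a square in $|H|$. The third maximizes over $p$ at fixed $|H|^2+p$.

A bounce is stationary under dilatations, so $B=-\int V\ge\frac14\int(\partial\Phi)^2$. The sharp Sobolev inequality in four dimensions is $\left(\int(\partial\Phi)^2\right)^2\ge\frac{32\pi^2}{3}\int\Phi^4$ [20]. Hence $B\le\frac\lambda4\int\Phi^4\le3\lambda B^2/8\pi^2$, that is,

$$B\ge\frac{128\pi^2(1+\rho)}{3y^2\rho^2}>460\qquad(y^2\le0.56).\tag{23}$$

A lifetime longer than the age of the universe needs $B\gtrsim4\ln(\mu/H_0)\simeq430$, where $H_0$ is the Hubble constant. As usual, we treat the smuon direction separately. The same argument gives $B\ge128\pi^2m_{\tilde\mu_1}^2/3T^2\gtrsim900$ there. The vacuum is long-lived in both directions.

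Finally, we turn to colliders and cosmology. For a massless LSP, ATLAS excludes equal squark and gluino masses below 3.0 TeV [21]. Every colored particle in Table 2 is heavier than this, and the sleptons and winos are beyond present electroweak searches. As for the bino in Case I of Ref. [2], the thermal relic density is expected to be too large. Late entropy production or a small $R$-parity violation is then needed.

## 3 Conclusions and discussion

We have bounded the muon $g-2$ in split-family SUSY with a universal gaugino mass and a bino LSP. A heavy Higgsino enhances $\delta a_\mu$, but in Case A it requires heavy third-generation squarks, which make the other squarks lighter. Equation (17) expresses this trade-off without reference to the details of the heavy sector. For the original boundary conditions with a heavy Higgsino and $\tan\beta\le50$, the deviation considered in 2013 requires $m_{\tilde q}\lesssim2.5$ TeV, for any value of $m_3$.

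The critical boundary condition (19) nearly saturates the bound. One and the same heavy spectrum gives approximately the central value of Eq. (1) at $\tan\beta=10$, and lies $1.6\sigma$ above it at $\tan\beta=65$. A better Standard Model prediction will therefore test split-family spectra that the LHC has not reached.

Several cases are not covered. These are a slepton or Higgsino LSP, and negative $\mu$. For $X_t<0$ or $X_b<0$, as in Refs. [5, 6], Eqs. (9) and (13) remain valid but $\kappa$ must be recomputed. In Case B the near-degeneracy of the sleptons and the bino is tuned, and higher-order corrections will shift the required inputs. We have also assumed the flavor alignment studied in Ref. [3].

Equation (19) suggests a possible origin of the spectrum. It respects the Pati–Salam symmetry. For $m_{3L}=m_{3R}$, it has the form of a $D$-term of the $U(1)$ in $E_6\supset SO(10)\times U(1)$, acting on the third generation and the Higgs doublets with charges $1$ and $-2$. The choice $m_0=0$ is natural if the first two generations are neutral under this symmetry and sequestered from SUSY breaking. We have not constructed such a model.
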